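# The exact inviscid scaling function of the multi-dimensional Burgers-KPZ equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Functional renormalization group (FRG) calculations predict that the inviscid Burgers-KPZ equation has the dynamical exponent $z=1$ at large momentum $p$ in every dimension, with a Gaussian scaling function. We settle this question for the periodic equation driven by any spatially smooth, homogeneous, white-in-time Gaussian noise. We prove the $z=1$ scaling of multi-time correlation functions of every order, in all $d\ge1$, in both the inertial and the dissipation ranges. The two-point scaling function is exactly the characteristic function of the shock speed, weighted by the shock strength. It vanishes at infinity but is never Gaussian: it is an entire function of order $3/2$. We also show that, at any fixed time delay, the inertial-range response function cannot decay uniformly faster than $\exp(-Atp^{4/3})$.

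## I. Introduction

The Kardar-Parisi-Zhang (KPZ) equation [1] describes a growing interface whose slope obeys the randomly stirred Burgers equation, a basic model of turbulence [2]. At large distances in $d=1$ its dynamical exponent is $z=3/2$. At small viscosity and large momentum another scaling appears, with $z=1$. It was obtained by the replica method for $d\to\infty$ [3], observed in one-dimensional simulations [4], and attributed by FRG to an inviscid Burgers fixed point [5].

Gosteva, Tarpin, Wschebor and Canet [6] extended this analysis to all dimensions and to any white-in-time Gaussian forcing. By closing the flow equations at large $p$, they obtained for the velocity correlation function

$$
\frac{C(t,p)}{C(0,p)}=\begin{cases}\exp(-\mu_0p^2t^2)&\text{at short times},\\ \exp(-\mu_\infty p^2|t|)&\text{at long times},\end{cases}\tag{1}
$$

together with an identical flow equation for the response function. Later works computed the crossover to KPZ scaling in $d=1$ [7] and found the same regime in the Kuramoto-Sivashinsky equation [8], where (1) is again used as the exact asymptotic form. These derivations are not proofs. The fixed point is found in a truncation and assumed beyond it, and the remainder of the closure is not bounded. Simulations in $d=1$ also show a negative dip that the Gaussian lacks [5].

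Rigorous work has provided the stationary state [9,10] and sharp bounds on the equal-time spectrum [11]. The equal-time spectrum of a gas of viscous shocks goes back to Saffman [12], and Ref. [13] relates jumps to Fourier tails in any dimension. Random sweeping is due to Kraichnan [14]. Bec and Frisch [15] noted that sweeping by nascent shocks governs time derivatives in decaying one-dimensional turbulence. We know of no earlier proof of $z=1$ for the forced correlation function, nor of an exact determination of its scaling function.

In this work we provide both, without closure, for a periodic domain and momenta larger than those of the noise. The predicted exponent is correct in every dimension. The Gaussian is not, for any dimension or noise in our class.

Section II introduces the stationary state and its shocks. Section III derives the large-momentum limit of the correlation functions, and Sec. IV analyzes the scaling function. Section V treats the response at a fixed time delay. Technical steps are given in the appendices.

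## II. The stochastic Burgers-KPZ equation

### A. Setting and stationary state

On the torus $\mathbb T^d=(\mathbb R/L\mathbb Z)^d$, we consider

$$
d\psi+\tfrac12|\nabla\psi|^2dt=\nu\Delta\psi\,dt+dW,\qquad 0\le\nu\le1 .\tag{2}
$$

The Burgers velocity is $v=\nabla\psi$ and the KPZ height is $-\psi$. For $\nu=0$ we take the viscosity solution. The noise is

$$
W(t,x)=\sum_q a_q\,[B_q(t)\cos q\cdot x+B_q'(t)\sin q\cdot x],
$$

with independent two-sided Brownian motions. The $a_q$ decay faster than any power, and the forced wavevectors span $\mathbb R^d$ (otherwise the flow is lower-dimensional). This covers large-scale stirring, and also KPZ noise with a momentum cutoff.

The letter $A$ denotes positive constants, independent of $\nu$, that may change from line to line. In pathwise arguments they may depend on the noise realization and on the point considered.

Let $U(t)=\sup_x|v|+\sup_{x,|\hat e|=1}\partial_{\hat e}^2\psi$. Any solution on $[t-\delta,t]$, whatever its initial condition, satisfies the Kruzhkov-type bound (see [11] and Appendix A)

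$$
U(t)\le A\big(\delta^{-1}+M+\sqrt M\big),\qquad M=\max_{t-\delta\le t'\le t}\|W(t')-W(t-\delta)\|_{C^4}.\tag{3}
$$

For $\delta\le1$ the right side is at most $A(\delta^{-1}+M)$. The variable $M$ has the law of $\sqrt\delta M_1$, where $M_1$ has a Gaussian tail by Fernique's theorem. Covering $[0,1]$ by $O(u)$ windows of length $\delta\sim1/u$ gives, for solutions started before time $-1$,

$$
\mathbb P\Big(\sup_{[0,1]}U>u\Big)\le Ae^{-u^3/A}.\tag{4}
$$

The compression $m=-\nabla\cdot v$ obeys $|m|\le m+2dU$. Hence its total variation on $\mathbb T^d$ is at most $AU$, and the divergence theorem gives

$$
\int_{|x-x_0|<r}|m|\,dx\le A\Big(Ur^d+r^{d-1}\operatorname*{osc}_{|x-x_0|\le r}v\Big).\tag{5}
$$

We also write $m$ for the space-time measure $m\,dt\,dx$.

On finite time intervals, solutions depend continuously on the initial potential, on $W$ and on $\nu$, including at $\nu=0$. The stationary state is built as in [9–11]. For each $\epsilon$, the past almost surely contains arbitrarily remote windows with $\delta=1/\epsilon$ and $M\le\epsilon$. By (3), any two solutions leave such a window with a difference of oscillation at most $A\sqrt\epsilon$. The maximum principle preserves this bound.

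Solutions started in the remote past therefore converge, up to constants and uniformly in $\nu$, to a stationary and homogeneous solution $\psi_\nu$. It follows that almost surely $\psi_\nu\to\psi_0$ locally uniformly as $\nu\to0$.

### B. Minimizers and shocks

For $\nu=0$, the function $\varphi=\psi-W$ is given by the Lax-Oleinik formula

$$
\varphi(t,x)=\min_{\gamma(t)=x}\Big[\varphi(t_1,\gamma(t_1))+\int_{t_1}^t\big(\tfrac12|\dot\gamma|^2-\dot\gamma\cdot\nabla W\big)dt'\Big].
$$

A minimizer solves

$$
\dot\gamma=P+\nabla W,\qquad \dot P=-(\nabla\nabla W)\dot\gamma,\tag{6}
$$

so it is determined by its final velocity. The spatial supergradients of $\psi$ at a space-time point $Z=(t,x)$ are the convex combinations of the final velocities [16]. We use two further facts.

**(a)** Let solutions $\psi_j$, with a common bound on $U$, converge locally uniformly to an inviscid solution that has a single minimizer at $Z_0$. Then all supergradients of $\psi_j$ at $Z$ tend to its final velocity as $j\to\infty$ and $Z\to Z_0$. Indeed, under uniform semiconcavity, limits of supergradients are supergradients.

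**(b)** The points with three or more minimizers form a null set for the space-time Hausdorff measure $\mathcal H^d$ (Appendix A). By (5), $|m|$ gives mass $O(r^d)$ to balls of radius $r$, so it does not charge this set.

The shock set $J$ consists of the points with exactly two minimizers, of final velocities $v^\pm$. The strength $s>0$, unit normal $n$ and speed $c$ of the shock are defined by

$$
v^--v^+=sn,\qquad c=\tfrac12\,n\cdot(v^++v^-).
$$

Let $\sigma$ be the measure $dt\,d\mathcal H^{d-1}(x)$ on $J$. The structure theorem for functions of bounded variation [17] gives $m|_J=s\sigma$. The shock statistics of $\psi_0$ are encoded in the measure

$$
\rho(\,\cdot\,)=L^{-d}\,\mathbb E\,\sigma\{Z\in J:\ 0\le t\le1,\ (s,n,c)\in\,\cdot\,\}.
$$

Exchanging the labels $\pm$ reverses $(n,c)$, and we average over the two labelings.

## III. Exact correlation functions in the large-momentum limit

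### A. Statement of the result

For a Schwartz function $f$, the compression filtered at wavenumber $K$ is

$$
\Theta_K^f(t,x)=K^{d-1}\!\int_{\mathbb R^d} f(K(x-y))\,m(t,y)\,dy=-\!\int_{\mathbb R^d}\nabla f(y)\cdot v(t,x-y/K)\,dy .
$$

Let $f^n(\xi)$ be the integral of $f$ over the hyperplane $n\cdot y=\xi$. For $\beta>0$, let $g$ be the measure with density $(s^2/8\beta)\cosh^{-2}(s\xi/4\beta)$. For $\beta=0$, let $g=s\delta_0$.

**Theorem 1.** *Let $K\to\infty$ and $\nu\ge0$ with $\nu K\to\beta\in[0,\infty)$. For all $N\ge1$, Schwartz functions $f_i$ and real $\tau_i$,*

$$
\mathbb E\Big[m(0,0)\prod_{i=1}^N\Theta_K^{f_i}(\tau_i/K,0)\Big]\to\int\Psi\,d\rho,\qquad 
\Psi=\int g(d\xi)\prod_{i=1}^N(f_i^n*g)(\xi-c\tau_i).\tag{7}
$$

The left side is understood as an average over base points in $[0,1]\times\mathbb T^d$, which makes sense also for $\nu=0$. The value $\beta=0$ covers the inviscid equation and the whole inertial range. Positive $\beta$ covers the dissipation range.

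Now set $C(t,p)=\mathbb E[\hat v(t,p)\cdot\hat v(0,p)^*]$, where $\hat v(t,p)=L^{-d}\int v\,e^{-ip\cdot x}dx$. Take $N=1$ and $\hat f(k)=\chi(k)/|k|^2$, with $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Since $\hat g(k)=2\pi\beta k/\sinh(2\pi\beta k/s)$, Parseval's identity turns (7) into

$$
K\sum_p\chi(p/K)\,C(\tau/K,p)\to\int d\rho\int_{\mathbb R}\frac{dk}{2\pi}\,\frac{\chi(kn)}{k^2}\,w_{\beta|k|}(s)\,e^{-ikc\tau},\tag{8}
$$

with

$$
w_\beta(s)=\Big[\frac{2\pi\beta}{\sinh(2\pi\beta/s)}\Big]^2,\qquad w_0(s)=s^2 .
$$

Taking $\chi$ radial, and then concentrating it near $|k|=1$, gives the scaling law for shell averages:

$$
\boxed{\ \frac{C(t,p)}{C(0,p)}\to\Phi_{\nu p}(pt),\qquad 
\Phi_\beta(X)=\frac{\int w_\beta(s)\cos(cX)\,d\rho}{\int w_\beta(s)\,d\rho}\ }\tag{9}
$$

Theorem 2 shows that the denominator is positive and that $\Phi_\beta$ falls from $1$ to $0$. Thus $z=1$ in every dimension. Viscosity only reweights the shocks: no factor $e^{-\nu p^2|t|}$ appears, even when $\nu p^2t$ is of order one.

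### B. Splitting of the solution at a shock

**Lemma 1.** *Let $\psi$ be an inviscid solution and $Z_0\in J$. Let $\psi_j\to\psi$ locally uniformly, where $\psi_j$ solves (2) with viscosity $\nu_j\to0$ and a noise $W_j\to W$ in $C^4$, locally uniformly in time. From a time $t_1<t_0$ onward, there are solutions $\psi_j^\pm$ of the same equation as $\psi_j$ such that*

$$
e^{-\psi_j/2\nu_j}=e^{-\psi_j^+/2\nu_j}+e^{-\psi_j^-/2\nu_j},\tag{10}
$$

*or $\psi_j=\min(\psi_j^+,\psi_j^-)$ if $\nu_j=0$. They converge to limits that agree at $Z_0$. Their supergradients at $Z$ tend to $v^\pm$ as $j\to\infty$ and $Z\to Z_0$.*

*Proof.* For $t_1$ close to $t_0$, the two minimizers $\gamma^\pm$ are at distinct points of the torus at time $t_1$. Choose a smooth periodic function $\Gamma$, positive at $\gamma^+(t_1)$ and negative at $\gamma^-(t_1)$. Start $\psi_j^\pm$ from

$$
\psi_j(t_1)+2\nu_j\log\big(1+e^{\mp\Gamma/2\nu_j}\big),
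$$

or from $\psi_j(t_1)+\max(\mp\Gamma,0)$ if $\nu_j=0$. The identity holds at $t_1$. It persists because the Hopf-Cole equation is linear and the Lax-Oleinik evolution commutes with minima.

The limits $\psi^\pm$ start from $\psi(t_1)+\max(\mp\Gamma,0)$. Hence $\psi^\pm(Z_0)=\psi(Z_0)$, and $\gamma^\pm$ is the only minimizer of $\psi^\pm$ at $Z_0$. We conclude by (3) and fact (a). ∎

The noise cancels in the difference $D=\psi_j^+-\psi_j^-$, which obeys

$$
\partial_tD+\tfrac12(\nabla\psi_j^++\nabla\psi_j^-)\cdot\nabla D=\nu_j\Delta D .\tag{11}
$$

Near $Z_0$, $\nabla D$ is close to $-sn$ and the transport term is close to $-sc$.

### C. Proof of Theorem 1

At fixed $K$ the left side of (7) is continuous at $\nu=0$. By a diagonal argument we may therefore assume $\nu>0$.

Fix the noise. By (3), $U$ is bounded on $[-1,2]$ by a variable $\bar U$ that is independent of $\nu$ and has all moments. The function

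$$
F_K(t,x)=\prod_i\Theta_K^{f_i}(t+\tau_i/K,x)
$$

is bounded by $A\bar U^N$, and $m_\nu\to m_0$ weakly. Any weak limit point of $F_Km_\nu$ thus has the form $\lambda\bar m$, with $\lambda$ bounded and $\bar m=m_0+2d\bar U\,dt\,dx$.

We compute $\lambda$ at a Lebesgue point $Z_0$ for $\bar m$. By (b), we may assume that $Z_0$ has one or two minimizers.

*One minimizer.* By (a) and $\int\nabla f_i=0$, we have $F_K(Z)\to0$ as $K\to\infty$ and $Z\to Z_0$. Hence $\lambda(Z_0)=0$.

*Two minimizers.* We work in the ball $B_r(Z_0)$, and $o(1)$ refers to the limit $K\to\infty$ followed by $r\to0$. Put $\zeta=-D/2\nu$ and $\theta(\zeta)=(1+e^{-\zeta})^{-1}$. Equation (10) gives

$$
v=\theta\nabla\psi^++(1-\theta)\nabla\psi^-,\qquad 
m=\frac{\theta'(\zeta)}{2\nu}|\nabla D|^2-\theta\Delta\psi^+-(1-\theta)\Delta\psi^- .\tag{12}
$$

By (5) and Lemma 1, the last two terms of $m$ have total variation $o(r^d)$ in the ball.

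We next evaluate $F_K$ inside the shock layer. For $Z$ in the ball and bounded $(\tau,y)$,

$$
K\big[D(Z+(\tau,y)/K)-D(Z)\big]=-s(n\cdot y-c\tau)+o(1).\tag{13}
$$

The dependence on $y$ follows from $\nabla D=-sn+o(1)$. For the dependence on $\tau$, average the rescaled Eq. (11) against a fixed bump function of $y$. After one integration by parts the viscous term tends to zero, since $\nu K$ is bounded and $\nabla D$ tends to a constant.

Suppose that $\zeta=\zeta(Z)$ stays bounded. By (12) and (13), for almost every $y$ the velocity at $Z+(\tau,y)/K$ tends to

$$
v^--n\,g\big((-\infty,\ n\cdot y-c\tau+2\beta\zeta/s]\big).
$$

Dominated convergence gives $F_K(Z)=F(\zeta)+o(1)$, uniformly for bounded $\zeta$, where

$$
F(\zeta)=\prod_i(f_i^n*g)(2\beta\zeta/s-c\tau_i),\qquad \int\theta'(\zeta)F(\zeta)\,d\zeta=\frac{\Psi}{s}.
$$

Let $b_r=b((\cdot-Z_0)/r)$, where $b\ge0$ is continuous, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. We integrate $b_r(F_K-\Psi/s)$ against the first term of $m$, along spatial lines parallel to $n$. On each line $\zeta$ is increasing, and this term is the measure $(s+o(1))\,\theta'(\zeta)\,d\zeta$.

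For fixed $H$, the range $|\zeta|>H$ contributes $O(e^{-H})$. The range $|\zeta|\le H$ has length $O(\nu H)$, so $b_r$ is asymptotically constant on it. Since $\int\theta'(F-\Psi/s)\,d\zeta=0$, it contributes $o(1)+O(e^{-H})$. The lines meeting the ball form a set of measure $O(r^d)$. Letting $H\to\infty$, we obtain

$$
\int b_r\lambda\,d\bar m-\frac{\Psi}{s}\int b_r\,dm_0=o(r^d).
$$

The limit of $D$ is Lipschitz and vanishes at $Z_0$. For a small fixed $\epsilon$, every line meeting $B_{\epsilon r}$ therefore crosses the layer inside $B_{r/2}$, so that $\int b_r\,dm_0\ge r^d/A$. Since $\bar m(B_r)\le Ar^d$, we conclude that $\lambda(Z_0)=\Psi/s$.

The set $J$ has zero Lebesgue measure, so every limit point equals $\Psi\sigma$. This measure does not charge the slices $t=0,1$. The integrals of $F_Km_\nu$ over $[0,1]\times\mathbb T^d$ are bounded by $A\bar U^{N+1}$, and taking expectations proves (7). ∎

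## IV. Properties of the scaling function

Let $\varpi_\beta$ be the law of $c$ under the normalized measure $w_\beta\rho$. It is symmetric, and $\Phi_\beta$ is its characteristic function.

**Theorem 2.** *For every $\beta\ge0$ we have $0<\int w_\beta\,d\rho<\infty$, and the following hold, with $A$ depending also on $\beta$.*

1. *$\Phi_\beta(X)\to0$ as $X\to\infty$.*
2. *For large $u$, $\ e^{-Au^3}\le\varpi_\beta(|c|>u)\le e^{-u^3/A}$.*
3. *$\Phi_\beta$ is entire of order exactly $3/2$. For every large $R$, $|\Phi_\beta(X)|\ge e^{-AR^{3/2}}$ on at least half of the interval $[R/2,R]$.*

In particular, $\Phi_\beta$ is not a Gaussian and is not bounded by any Gaussian. The first line of (1) survives as the expansion

$$
\Phi_0(X)=1-\mu_0X^2+O(X^4),\qquad \mu_0=\frac{\int s^2c^2\,d\rho}{2\int s^2\,d\rho}.
$$

Cubic tails for velocities and their increments were predicted by instanton methods [18]. Item 2 establishes such tails for the shock speed.

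The proof uses two lemmas, proved in Appendices B and C.

**Lemma 2.** *Almost surely, for any inviscid solution driven by $W$ and any $\sigma$-integrable function $h$, $\int h\cos(cX)\,d\sigma\to0$ as $X\to\infty$. In particular $\sigma\{c=0\}=0$.*

**Lemma 3.** *There are $T,\epsilon>0$ and a Cameron-Martin path $W^*$ with the following property. If the initial potential has oscillation at most $\epsilon$ and $\max_{[0,T]}\|W-W^*\|_{C^4}<\epsilon$, then the inviscid solution satisfies*

$$
\sigma\{0\le t\le T,\ s\ge\epsilon,\ |c|\ge\epsilon\}\ge\epsilon .
$$

*Proof of Theorem 2.* Let $U_*=\sup_{[0,1]}U$. We have $w_\beta\le s^2$, $s\le2U_*$, $|c|\le U_*$, and $\int s\,d\sigma\le AU_*$ over $0\le t\le1$. Hence

$$
\int w_\beta\,1_{|c|>u}\,d\rho\le A\,\mathbb E[U_*^2;\,U_*>u],\qquad \int w_\beta\,d\rho\le A\,\mathbb E\,U_*^2 .
$$

With (4), this gives finiteness and the upper tail. Item 1 follows from Lemma 2 and dominated convergence.

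For the lower tail, note that $u^{-1}\psi_0(t/u,x)$ is an inviscid solution. Its noise has the law of $u^{-3/2}W$ and is independent of its initial velocity. For large $u$, the initial potential has oscillation at most $\epsilon$ with probability at least $1/2$. The Cameron-Martin inequality for symmetric sets gives

$$
\mathbb P\big(\|u^{-3/2}W-W^*\|<\epsilon\big)\ge e^{-Au^3}\,\mathbb P\big(\|u^{-3/2}W\|<\epsilon\big)\ge\tfrac12e^{-Au^3},
$$

where the norm is that of Lemma 3. We apply that lemma and undo the rescaling, which multiplies $s$ and $c$ by $u$ and divides $\sigma$ by $u$. This yields

$$
\rho\{s\ge\epsilon u,\ |c|\ge\epsilon u\}\ge\frac{\epsilon}{4L^du}\,e^{-Au^3}.
$$

Since $w_\beta$ is positive and increasing in $s$, positivity of $\int w_\beta\,d\rho$ and item 2 follow.

Item 2 shows that $\Phi_\beta$ is entire, with $\max_{|X|\le R}|\Phi_\beta|=\int\cosh(cR)\,d\varpi_\beta$. For large $R$ this quantity lies between $e^{R^{3/2}/A}$ and $e^{AR^{3/2}}$. The lower estimate comes from speeds of order $\sqrt R$.

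We finally use the minimum modulus theorem [19, Chap. I, Thm. 11]. If $f$ is entire and $f(0)=1$, then for $|X|\le R$, outside discs whose radii sum to at most $R/8$,

$$
\log|f(X)|\ge-A\log\max_{|X'|\le2eR}|f(X')| ,\tag{14}
$$

with an absolute constant $A$. The discs cover at most half of $[R/2,R]$, which proves item 3. ∎

## V. Response function at a fixed time delay

Theorems 1 and 2 concern delays $t\sim1/p$. For the response function we can also test (1) at any fixed delay, short or long.

Take $\nu>0$ and view the stationary flow as a periodic flow on $\mathbb R^d$. An infinitesimal perturbation obeys $\partial_t\delta\psi+v\cdot\nabla\delta\psi=\nu\Delta\delta\psi$. For $\delta\psi(0,x)=e^{ip\cdot x}$, with any $p\in\mathbb R^d$, define $G$ by $\mathbb E\,\delta\psi(t,x)=G(t,p)e^{ip\cdot x}$.

**Theorem 3.** *For every $t>0$, unit vector $\hat e$ and $R\ge\max(1,t^{-3})$,*

$$
|G(t,k\hat e)|\ge\exp\big[-At\,(R^{4/3}+\nu R^2)\big]
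$$

*for at least half of the values $k\in[R/2,R]$. The constant $A$ is independent of $t$, $R$ and $\nu$.*

*Proof.* The Feynman-Kac formula gives $G(t,p)=\mathbb E\,e^{ip\cdot Y}$. Here $Y$ is the displacement of a diffusion run backward in time with drift $-v$. Thus $|Y-\sqrt{2\nu}B_t|\le\int_0^tU$, with $B$ a Brownian motion independent of $W$. For complex $k$ with $|k|\le Q=2eR$,

$$
|G(t,k\hat e)|\le e^{\nu Q^2t}\,\mathbb E\exp\Big(Q\int_0^tU\Big).
$$

Cover $[0,t]$ by at most $2t/\delta$ windows of length $\delta=Q^{-1/3}$. On the $j$-th window, (3) gives $U\le A(\delta^{-1}+M_j)$, where $M_j$ involves the noise on this window and the preceding one. The even-indexed $M_j$ are independent, and so are the odd-indexed ones.

Since $Q\delta^{3/2}=Q^{1/2}$, the Gaussian tail of $M_1$ gives $\log\mathbb E\,e^{AQ\delta M_j}\le A'Q$. By the Cauchy-Schwarz inequality,

$$
\log\mathbb E\exp\Big(Q\int_0^tU\Big)\le AQt/\delta=AtQ^{4/3}.
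$$

Hence $G(t,k\hat e)$ is entire in $k$ and equals $1$ at $k=0$, and (14) applies. ∎

In the inertial range $\nu R\le1$, the term $\nu R^2$ is at most $R^{4/3}$. Neither line of (1) can therefore hold for $G$ at large $p$ with a coefficient that stays positive as $\nu\to0$, even allowing corrections of order $p$ in the exponent.

## VI. Conclusion and outlook

We have proved that the periodic Burgers-KPZ equation with smooth noise has $z=1$ at large momentum in every dimension. The result covers multi-time correlations of all orders and extends into the dissipation range. The scaling function is given by (9). It tends to zero, but it is an entire function of order $3/2$ and never a Gaussian. The large-momentum closure thus gives the right exponent but not the exact scaling function.

Several questions remain open. Our constants depend on $L$, and we have not taken the infinite-volume limit. For KPZ noise with a cutoff $\Lambda$, our results describe $p\gg\Lambda$. They do not cover momenta below the cutoff, or the Galerkin-truncated equation of Ref. [4]. We have also not constructed the FRG fixed point itself. Finally, Theorem 3 concerns the response at continuous wavevectors, and the decay of $C(t,p)$ at fixed $t$ is still to be determined.

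## Appendix A: A priori bound and multiple minimizers

*Proof of (3).* Let $\nu>0$, $\tilde W=W-W(t-\delta)$ and $S=\partial_{\hat e}^2(\psi-\tilde W)$. Differentiating (2) twice gives

$$
\partial_tS+v\cdot\nabla S-\nu\Delta S=-|\partial_{\hat e}v|^2-v\cdot\nabla\partial_{\hat e}^2\tilde W+\nu\Delta\partial_{\hat e}^2\tilde W .
$$

Let $S_*$ be the maximum of $S$ over $x$ and $\hat e$. Each component $v_i$ has zero mean along lines in direction $i$, and $\partial_iv_i\le S_*+AM$. Hence $|v|\le A(S_*+M)$. Moreover $|\partial_{\hat e}v|\ge|S+\partial^2_{\hat e}\tilde W|$. At the maximum, therefore,

$$
\dot S_*\le-(S_*-AM)_+^2+A(S_*+M)M+AM .
$$

The right side is at most $-S_*^2/2$ once $S_*\ge A'(M+\sqrt M)$. Thus $S_*(t)\le2/\delta+A'(M+\sqrt M)$, which gives (3). The case $\nu=0$ follows by passing to the limit.

*Proof of (b).* Let a minimizer reach $(t,x)$ with velocity $u$ and momentum $P=u-\nabla W(t,x)$. Truncate it, or extend it by (6), to time $t+\tau$. Its action changes by $\tau(\frac12|u|^2-u\cdot\nabla W)+o(\tau)$, and its endpoint moves by $\tau u+o(\tau)$.

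Now deform it linearly over a fixed time interval so that it ends at $x+y$. The action changes by $P\cdot(y-\tau u)+o(|\tau|+|y|)$. Hence

$$
\varphi(t+\tau,x+y)\le\varphi(t,x)+P\cdot y-\tfrac12|u|^2\tau+o(|\tau|+|y|),
$$

with a locally uniform remainder. So $\varphi$ is locally semiconcave in space-time, with a general modulus, and $(-\frac12|u|^2,\,u-\nabla W)$ is a supergradient.

Three distinct points of this paraboloid are never collinear. For a semiconcave function on $\mathbb R^{d+1}$, the set where the superdifferential has dimension at least two is countably $\mathcal H^{d-1}$-rectifiable [20; 16, Chap. 4]. It is therefore $\mathcal H^d$-null.

## Appendix B: Proof of Lemma 2

The idea is that, along a shock, $c$ is a Brownian term plus a Lipschitz term.

**Step 1: local pieces.** Apply Lemma 1 with $\psi_j=\psi$. Each $Z_0\in J$ lies in a set $\Sigma=\{D=0\}\cap B$, where $B$ is a small ball. By (11), the space-time gradient of $D$ is within $\epsilon$ of $(s_0c_0,-s_0n_0)$ on $B$, for any prescribed $\epsilon$. Thus $\Sigma$ lies in a Lipschitz graph over $(t,x_\perp)$, with $x_\perp\perp n_0$.

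We may choose $t_1$, $\Gamma$ and $B$ from countable families, so countably many such sets cover $J$. At a point of $\Sigma\cap J$, one minimizer comes from $\psi^+$ and the other from $\psi^-$. Let $P^\pm$ be their final momenta.

**Step 2: Lipschitz momenta.** Consider the $+$ minimizers ending at $Z,Z'\in\Sigma\cap J$, with $t\le t'$. Let $y,y'$ be their positions at time $t_1$.

At $y$ and $y'$, the function $\varphi(t_1,\cdot)$ lies between two tangent paraboloids of bounded curvature. The upper one comes from semiconcavity, and the lower one from the fact that the curves go on minimizing. Their momenta at $t_1$ therefore differ by at most $A|y-y'|$, which is Mather's Lipschitz graph property [21]. By (6), the same bound holds for positions and momenta at time $t$. For small $B$, it follows that

$$
x'-x=(t'-t)\big(v_0^++O(\epsilon)\big)+O(|y-y'|).
$$

The equality $D(Z)=D(Z')$ gives $n_0\cdot(x'-x)-c_0(t'-t)=O(\epsilon|Z'-Z|)$. Since $n_0\cdot v_0^+-c_0=-s_0/2$, we obtain $|Z-Z'|\le A|y-y'|$ for small $\epsilon$. Thus $Z$ and $P^+$ are Lipschitz functions of $y$.

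By the area formula [22, 3.2.2–3.2.5], a Lipschitz map defined on a subset of $\mathbb R^d$ has countably many Lipschitz right inverses, whose domains cover its image up to an $\mathcal H^d$-null set. The same argument applies to $P^-$. Hence $\sigma$-almost all of $J$ splits into countably many pieces on which both $P^\pm$ are Lipschitz functions of $Z$.

On each piece,

$$
c=n\cdot\nabla W(t,x)+\ell,\qquad n=\frac{P^--P^+}{|P^--P^+|},\qquad \ell=\tfrac12n\cdot(P^++P^-).
$$

Extend $n$ and $\ell$ to Lipschitz functions on the graph, keeping $\frac12\le|n|\le2$. On the graph, $\sigma$ is absolutely continuous with respect to $dt\,dx_\perp$. By density of step functions in $L^1$ and Fubini's theorem, it suffices to prove the following statement. Almost surely, for all bounded intervals $I$ and all Lipschitz curves $x,n,\ell$ with $\frac12\le|n|\le2$,

$$
\int_I e^{iX[n(t)\cdot\nabla W(t,x(t))+\ell(t)]}\,dt\to0\qquad(X\to\infty).\tag{15}
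$$

**Step 3: Brownian oscillations.** Estimates of this kind are familiar from the theory of averaging along irregular curves [23]. For $2^j\le X<2^{j+1}$, divide the time axis into cells of length $2^{-3j/2}$. Freezing $x$, $n$ and $\ell$ on a cell changes the phase by $O(2^{-j/2})$. We must therefore bound the cell average of $e^{i\xi\cdot\nabla W(t,x)}$, uniformly in $x$ and in $2^{j-1}\le|\xi|\le2^{j+2}$.

For fixed $(x,\xi)$, the phase is a Brownian motion with variance rate $\sum_qa_q^2(q\cdot\xi)^2\ge|\xi|^2/A$. Divide the cell into $\lfloor2^{j/4}\rfloor$ equal parts. Given the past, the average over each part has a conditional mean of modulus at most $A2^{-j/4}$.

By the Azuma-Hoeffding inequality, for large $j$ the cell average exceeds $\epsilon$ in modulus with probability at most $4\exp(-\epsilon^22^{j/4}/A)$. Take a union bound over the cells in a bounded time range and over a grid of mesh $2^{-2j}$ in $(x,\xi)$. There are at most $A2^{Aj}$ terms, and moving to a grid point changes the phase by $O(2^{-j})$. The Borel-Cantelli lemma gives (15).

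The last claim of the lemma follows by taking $h=s\,1_{c=0}$ on compact time intervals. ∎

## Appendix C: Proof of Lemma 3

**Step 1: shocks are stable.** Suppose that an inviscid solution has a point $Z_0\in J$, and perturb its initial potential and its noise slightly. By Lemma 1 and (11), each spatial line parallel to $n_0$ through a small fixed ball contains a zero of $D$. There $n_0\cdot v$ jumps down by at least $s_0/2$.

Since $m\ge-\partial_{n_0}^2\psi-(d-1)U$, the mass that $m$ gives to $\{D=0\}$ is bounded below, uniformly over small perturbations. By (b), $m$-almost every point of this set has exactly two minimizers, with velocities close to $v_0^\pm$. Hence the shocks with $(s,c)$ close to $(s_0,c_0)$ keep a $\sigma$-measure bounded below.

**Step 2: a shock exists.** Start from $\psi=0$ at $t=0$ and use the Cameron-Martin path $\alpha\min(t,1)\cos q\cdot x$, with $a_q\ne0$ and $\alpha>0$ small. Then $\psi(1,x)=\alpha\cos q\cdot x+O(\alpha^2)$, and for $t>1$,

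$$
\psi(t,x)=\min_y\Big[\psi(1,y)+\frac{|x-y|^2}{2(t-1)}\Big].
$$

If $q\cdot x=0$ and $t$ is large, $y=x$ is not a minimizing point. The reflection $y\mapsto2x-y$ then produces a second minimizer. These points $(t,x)$ form a set of positive $\mathcal H^d$ measure, so by (b) some of them belong to $J$.

**Step 3: a moving shock exists.** By Steps 1 and 2, the solution started from zero and driven by the actual noise has $\sigma(J)>0$ on some interval $[0,T]$ with positive probability. By Lemma 2, some path in the support of the noise then produces a point of $J$ with $c\ne0$.

Step 1 provides a neighborhood of this path and of the zero initial potential in which the conclusion of the lemma holds. Cameron-Martin paths are dense in the support, so this neighborhood contains a ball centered at one of them, which we take as $W^*$. ∎

## References

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

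[2] J. Bec and K. Khanin, Phys. Rep. **447**, 1 (2007).

[3] J.-P. Bouchaud, M. Mézard and G. Parisi, Phys. Rev. E **52**, 3656 (1995).

[4] C. Cartes, E. Tirapegui, R. Pandit and M. Brachet, Phil. Trans. R. Soc. A **380**, 20210090 (2022).

[5] C. Fontaine, F. Vercesi, M. Brachet and L. Canet, Phys. Rev. Lett. **131**, 247101 (2023).

[6] L. Gosteva, M. Tarpin, N. Wschebor and L. Canet, Phys. Rev. E **110**, 054118 (2024), arXiv:2406.14030.

[7] L. Gosteva, N. Wschebor and L. Canet, J. Stat. Mech. (2025) 114002.

[8] L. Gosteva, D. Roy, N. Wschebor and L. Canet, arXiv:2605.23364.

[9] W. E, K. Khanin, A. Mazel and Ya. Sinai, Ann. Math. **151**, 877 (2000).

[10] R. Iturriaga and K. Khanin, Commun. Math. Phys. **232**, 377 (2003); D. Gomes, R. Iturriaga, K. Khanin and P. Padilla, Mosc. Math. J. **5**, 613 (2005).

[11] A. Boritchev, Commun. Math. Phys. **342**, 441 (2016), arXiv:1312.6971.

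[12] P. G. Saffman, in *Topics in Nonlinear Physics*, edited by N. Zabusky (Springer, 1968).

[13] T. Beretti and L. Gennaioli, arXiv:2407.13347.

[14] R. H. Kraichnan, Phys. Fluids **7**, 1723 (1964).

[15] J. Bec and U. Frisch, Phys. Rev. E **61**, 1395 (2000).

[16] P. Cannarsa and C. Sinestrari, *Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control* (Birkhäuser, 2004).

[17] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford, 2000).

[18] V. Gurarie and A. Migdal, Phys. Rev. E **54**, 4908 (1996); E. Balkovsky, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. Lett. **78**, 1452 (1997).

[19] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1980).

[20] G. Alberti, L. Ambrosio and P. Cannarsa, Manuscripta Math. **76**, 421 (1992).

[21] J. N. Mather, Math. Z. **207**, 169 (1991).

[22] H. Federer, *Geometric Measure Theory* (Springer, 1969).

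[23] R. Catellier and M. Gubinelli, Stoch. Proc. Appl. **126**, 2323 (2016).
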